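# Hierarchy of Chaotic Maps of the Cube with an Invariant Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the hierarchy of interval maps of Jafarizadeh, Behnia, Khorram and Naghshara to one-parameter families of rational maps of $[0,1]^d$, for every $d$, in which each coordinate acts on all the others. The invariant measure is explicit and is not a product. We obtain the Kolmogorov–Sinai entropy exactly; in the plane it is a finite expression in theta functions. On one side of a critical parameter, almost every orbit tends to a single fixed point. On the other side, the map is exact and has $d$ positive Lyapunov exponents. No period doubling occurs in between.

## 1. INTRODUCTION

The natural invariant measure of a chaotic map governs the statistics of its typical orbits. Its density solves the Frobenius–Perron equation, and it is rarely known in closed form along a whole family of maps. Jafarizadeh, Behnia, Khorram and Naghshara [1] found such a family in every degree $N$, computed its entropy, and showed that it passes directly from a stable fixed point to chaos. They suggested that the explicit measure is responsible for this direct passage, and asked for examples in higher dimension.

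The one-dimensional situation is now well understood. The maps of [1] are quotients of finite Blaschke products, whose invariant measures, entropy and spectra are known [2–4]. Okubo and Umeno [5] treated the square-root law for the Lyapunov exponent of equivalent maps of the line.

Less is known in higher dimension. The closest work is that of Jafarizadeh and Behnia [6], who obtained the measure and entropy of planar skew products, in which one variable drives the other without feedback. The solvable lattices of [7] are piecewise linear with integer couplings. The rational Anosov maps of [8] have explicit resonances, but that work concerns neither entropy nor a transition from a stable fixed point.

Here we carry the three results of [1] (measure, entropy and direct bifurcation) to fully coupled maps in every dimension. The maps $F_q$, defined in Section 2, depend on a degree $N\ge2$, a fixed scale $0<\eta\le1$, and the parameter $q\in[0,q_*)$, where $q_*>1$. Some statements require the condition

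**(H)** either $d\le4$ and $\eta=1$, or $\eta\le\eta_0(N,d)$,

where $\eta_0(N,d)>0$ is given by Proposition 1.

**Theorem.**

(a) *For $q<1$, the map $F_q$ preserves the probability measure*
$$d\mu_q=\frac{1}{Z_d(q)}\,\frac{1}{1-qx_1\cdots x_d}\prod_{j=1}^d\frac{dx_j}{\pi\sqrt{x_j(1-x_j)}},\qquad Z_d(q)=\sum_{n\ge0}\left[4^{-n}\binom{2n}{n}\right]^dq^n. \tag{1-1}$$

(b) *Assume (H) and $q<1$. Then $\mu_q$ is the only absolutely continuous invariant probability. It is exact, mixes Hölder functions exponentially, and has $d$ positive Lyapunov exponents. Its entropy is (4-1), which for $d=2$, $\eta=1$ has the closed form (4-3).*

(c) *For $1<q<q_*$, Lebesgue almost every orbit converges exponentially to $(1,\dots,1)$.*

(d) *Assume (H) and $d\ge2$, and let $q<1$ be close to $1$. Then the lift of $F_q$ to the torus is not $C^1$ conjugate to a product or a skew product.*

The construction updates one coordinate at a time while preserving its conditional law. This is the idea of the Gibbs sampler [9], which has deterministic versions [10], and densities with Cauchy conditionals are known in statistics [11]. That idea gives only invariance. The main work is to prove expansion up to the threshold and global attraction beyond it.

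Section 2 introduces the maps and proves expansion and (d). Section 3 derives the measure and Section 4 the entropy. Section 5 treats the Lyapunov exponents and proves (c). A short conclusion follows.

## 2. ONE-PARAMETER FAMILIES OF CHAOTIC MAPS OF THE CUBE

The maps of the first kind in [1] are
$$\Phi_N(x,\alpha)=\frac{\alpha^2T_N(\sqrt x)^2}{1+(\alpha^2-1)T_N(\sqrt x)^2},$$
where $T_N$ is the Chebyshev polynomial. With $t_\ell=\cot(\ell\pi/N)$, put
$$g(z)=1+\sum_{\ell=1}^{N-1}\frac{(1+t_\ell^2)z}{1+t_\ell^2z}. \tag{2-1}$$
Pairing the terms $\ell$ and $N-\ell$ in $N\cot N\omega=\sum_{\ell=0}^{N-1}\cot(\omega+\ell\pi/N)$ gives
$$g(-V^2)=NV\cot(N\arctan V). \tag{2-2}$$
Hence $g$ is positive, increasing and concave on $(-z_*,\infty)$, where $z_*=\tan^2(\pi/2N)$. Also $g(0)=1$, $g(1)=N$ and $g'(0)=\gamma:=(N^2-1)/3$.

Let $M(x)=x/(x+\eta(1-x))$, which is the identity when $\eta=1$, and let $q_*=1+z_*/\eta$. The *step* $S_i$ changes only the $i$-th coordinate:
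$$x_i\mapsto M^{-1}\Big(\Phi_N\big(M(x_i),\,N/g(\eta w)\big)\Big),\qquad w=1-p,\quad p=q\prod_{j\ne i}x_j. \tag{2-3}$$
We define
$$F=F_q=S_d\circ\cdots\circ S_1 .$$
This is a rational self-map of $[0,1]^d$ with no poles on the cube. For $d=\eta=1$ it is $\Phi_N(x,\alpha)$, and $0\le q<q_*$ corresponds to $1\le\alpha<\infty$, with $q=1$ at $\alpha=N$.

For example, when $N=d=2$ and $\eta=1$ we have $q_*=2$ and
$$x'=\frac{(2x-1)^2}{(2x-1)^2+(2-qy)^2x(1-x)},\qquad y'=\frac{(2y-1)^2}{(2y-1)^2+(2-qx')^2y(1-y)}.$$

**Conjugate maps.** Write $x_j=\cos^2\varphi_j$ and $v_j=\tan\varphi_j$, with $\varphi\in\mathbb T^d=(\mathbb R/\pi\mathbb Z)^d$. By (2-2), the step (2-3) lifts to
$$v_i\mapsto f_w(v_i),\qquad f_w(v)=v\,\frac{g(\eta w)}{g(-\eta v^2)}=\frac{g(\eta w)}{N\sqrt\eta}\tan\big(N\arctan(\sqrt\eta\,v)\big). \tag{2-4}$$
The lifts, still called $S_i$ and $F$, are analytic coverings of $\mathbb T^d$ that commute with each reflection $\varphi_j\mapsto-\varphi_j$. The corner $(1,\dots,1)$ becomes the fixed point $0$, where $DF=g(\eta(1-q))\,I$.

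Put $P=q\prod_j\cos^2\varphi_j$ and $Q=1-P$. Along the $i$-th coordinate,
$$Q=\frac{w+v_i^2}{1+v_i^2}. \tag{2-5}$$
We call a step *principal* at a point if $\eta v_i^2<z_*$. On that interval $f_w$ is a diffeomorphism onto $\mathbb R$, and $f_w(v)/v-1$ has the sign of $Q$. At a point where the step is not principal we have $x_i\le1/q_*$, so that
$$Q\ge c_0:=1-q/q_*>0. \tag{2-6}$$

On tangent vectors, a step acts by
$$\xi_i'=J\xi_i+e,\qquad J=\frac{\partial\varphi_i'}{\partial\varphi_i}>0,\qquad e=\sin\varphi_i'\cos\varphi_i'\;\frac{\eta g'(\eta w)}{g(\eta w)}\,dw(\xi). \tag{2-7}$$
Since $\sum v_j^2\le\prod(1+v_j^2)-1$, for $q\le1$ we have, in the Euclidean norm,
$$|\nabla w|^2\le4w(1-w),\qquad |\nabla Q|^2\le4Q,\qquad P\sum_jv_j^2\le1. \tag{2-8}$$
For these $q$, also $Q\ge\sin^2\varphi_j$ for every $j$.

**Proposition 1.** *There is $\eta_0(N,d)>0$ with the following property. Under (H), for $0\le q\le1$, we have $\|DF(\varphi)^{-1}\|\le1$. The inequality is strict unless $q=1$ and $F(\varphi)=0$. The norm is the maximum norm in the first case of (H) and the Euclidean norm in the second.*

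By compactness, $F$ is then uniformly expanding for each $q<1$, and all its cycles are repelling.

*Proof for $d\le4$, $\eta=1$.* Write $g=g(w)\in[1,N]$, $s=\sin\varphi_i'$ and $c=\cos\varphi_i'$. From (2-4), $J=gc^2+N^2s^2/g$. Therefore
$$J-1\ge2|sc|\sqrt{(g-1)(N^2-g)/g}.$$
By (2-8) and $d-1\le3$,
$$|e|\le E\max_{j\ne i}|\xi_j|,\qquad E=2|sc|\,\frac{g'}{g}\sqrt{3w(1-w)}.$$
Concavity gives $wg'\le g-1$ and $3g'\le N^2-1$. Moreover $N^2-1\le g(N^2-g)$, because $1\le g\le N^2-1$. Hence, for $w>0$,
$$3w(1-w)g'^2<(N^2-1)(g-1)\le g(g-1)(N^2-g).$$
It follows that $J>1+E$; when $sc=0$ this holds because $1<g<N^2$. If $w=0$, then $E=0$ and $J=c^2+N^2s^2$, which exceeds $1$ unless the step lands at $0$.

Start from a vector of maximum norm $1$ and undo the steps in turn. Undoing $S_i$ changes only the $i$-th component, and leaves it with modulus at most $(1+E)/J\le1$. After all $d$ steps have been undone, every component satisfies such a bound. This proves the claim. ∎

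*Proof for small $\eta$.* Put $\tau=\gamma\eta$ and $L=20d^2$. The constants in $O(\cdot)$ depend only on $N$ and $d$. Call a step *fast* if $|v_i|>L$, and *slow* otherwise. Since $|\partial_jw|\le2\sqrt p\,|\sin\varphi_j|$, every step satisfies
$$|e|\le\tau\sqrt p\sum_{j\ne i}|\sin\varphi_j|\,|\xi_j|. \tag{2-9}$$

*Fast steps.* In the variable $u=1/v_i$ the step reads $u'=(u-R(u))/b$, where
$$b=g(\eta w)\in[1,1+\tau],\qquad R(u)=\eta\sum_\ell\frac{1+t_\ell^2}{u-\sqrt\eta\,t_\ell}.$$
Let $A=-R'(u)$. Two applications of the Cauchy–Schwarz inequality give $R^2\le\tau A$ and $(u-R)^2\le(1+A)(u^2+\tau)$. If $|u|<1/L$ and $\eta$ is small, then $A\ge\tau L^2/4$. Thus
$$J=\frac{b(1+A)(1+u^2)}{b^2+(u-R)^2}\ge\frac{1+u^2}{\dfrac{(1+\tau)^2}{1+\tau L^2/4}+u^2+\tau}\ge1+\frac{L^2\tau}{5}. \tag{2-10}$$
The last inequality holds for small $\tau$, because $(L^2/4-3)/(1+L^{-2})>L^2/5$. The bound extends to the poles of $R$ by continuity.

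*Slow steps.* By (2-4), $v_i'-v_i$ equals $\eta v_i(w+v_i^2)$ times an analytic function whose value at $\eta=0$ is $\gamma$. Using (2-5) and the subtraction formula for the tangent, we obtain
$$\varphi_i'-\varphi_i=\tau v_iQ\,(1+\tau\mathcal E),$$
where $\mathcal E$ and its first derivatives are uniformly bounded. Both $v_i$ and $\nabla Q$ are $O(\sqrt Q)$, so differentiation gives
$$\xi_i'=\xi_i+\tau\big[(1+v_i^2)Q\,\xi_i+v_i\,dQ(\xi)\big]+O(\tau^2Q|\xi|). \tag{2-11}$$
Since $v_i\partial_iQ\ge0$, this implies $J\ge1+\tau w-O(\tau^2)$.

*The whole map.* Let $k$ be the index of the last fast step, with $k=0$ if there is none. Let $\psi$ and $\zeta$ be the point and the tangent vector after step $k$. Let $\xi$ and $\xi'$ be the initial and final vectors. From now on $P$, $Q$ and $v_j$ are evaluated at $\psi$. Put
$$\|\zeta\|_*^2=\sum_{j\le k}\zeta_j^2+Q\sum_{j>k}\zeta_j^2\ \ge\ Q|\zeta|^2.$$

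Each step $i>k$ moves the point by $O(\tau Q)$ and the vector by $O(\tau Q|\zeta|)$. The bracket in (2-11) may therefore be evaluated at $(\psi,\zeta)$ without changing the order of the error.

Let $Y=\sum_{j>k}v_j\zeta_j$ and $Y'=\sum_{j\le k}v_j\zeta_j$. By (2-8),
$$Y\,dQ(\zeta)=2PY(Y+Y')\ge-\tfrac12PY'^2\ge-\tfrac12\sum_{j\le k}\zeta_j^2 .$$
If $P=0$, then $dQ=0$ and the same bound holds. Consequently
$$|\xi'|^2-|\zeta|^2\ge2\tau Q\sum_{j>k}\zeta_j^2-\tau\sum_{j\le k}\zeta_j^2-O(\tau^2)\|\zeta\|_*^2. \tag{2-12}$$

For $i\le k$ we have $\xi_i=(\zeta_i-e_i)/J_i$, where a subscript $i$ marks the value at step $i$. If $i<k$, then $p_i\le\cos^2\varphi_k\le L^{-2}$, so $J_i\ge1+0.98\tau$. The factor $J_k$ satisfies (2-10).

In (2-9) we have $|\sin\varphi_j|\le\sqrt Q$ for $j>k$. Downward induction on $i$ then gives $|\xi_i|\le2\|\zeta\|_*$ and $|e_i|\le2d\tau\sqrt{p_i}\,\|\zeta\|_*$. Hence
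$$\xi_i^2\le J_i^{-2}\zeta_i^2+4d\tau\sqrt{p_i}\,|\zeta_i|\,\|\zeta\|_*+O(\tau^2)\|\zeta\|_*^2 .$$
For $i<k$, use $\sqrt{p_i}\le1/L$. For $i=k$, use (2-10) together with
$$4d|\zeta_k|\,\|\zeta\|_*\le dL\zeta_k^2+(4d/L)\|\zeta\|_*^2 .$$
In both cases
$$\xi_i^2\le(1-1.9\tau)\zeta_i^2+(4d/L)\,\tau\|\zeta\|_*^2+O(\tau^2)\|\zeta\|_*^2 .$$
Sum over $i\le k$, note that $4d^2/L=0.2$, and combine with (2-12). For small $\eta$,
$$|\xi'|^2-|\xi|^2\ge\big(0.7\tau-O(\tau^2)\big)\|\zeta\|_*^2\ge\tfrac12\tau\,Q(\psi)\,|\zeta|^2 .$$
Finally, $Q(\psi)=0$ only if $q=1$ and $\psi=0$, and in that case $F(\varphi)=0$. ∎

*Proof of Theorem (d).* Suppose that $F_q$ is $C^1$ conjugate to a map $(y,z)\mapsto(\mathcal G(y),\mathcal H(y,z))$ of $\mathbb T^r\times\mathbb T^{d-r}$, with $0<r<d$. Let $(y_0,z_0)$ correspond to $0$. Then $D\mathcal G(y_0)$ has the eigenvalue $b=g(\eta(1-q))$.

The fibre map $\mathcal H(y_0,\cdot)$ is expanding and, like $F_q$, acts on first homology as multiplication by $N$. It is therefore topologically conjugate to $z\mapsto Nz$ [12], and its square has a fixed point other than $z_0$. So $F_q^2$ has a fixed point $\varphi_q\ne0$ with multiplier $b^2$.

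These points stay away from $0$, since principal steps strictly increase each nonzero $|v_i|$ when $q<1$. If the conjugacy existed for a sequence $q\uparrow1$, we would obtain a fixed point $\varphi\ne0$ of $F_1^2$ with $\|DF_1^2(\varphi)^{-1}\|\ge1$. Proposition 1 would then force $F_1(\varphi)=0$, and hence $\varphi=0$, a contradiction. ∎

## 3. INVARIANT MEASURE

Let $m$ be normalized Lebesgue measure on $\mathbb T^d$. Its image on the cube is $\nu^d$, where $d\nu=dx/(\pi\sqrt{x(1-x)})$. Put
$$U=\{Q>0\},\qquad d\tilde\mu=dm/Q\ \text{ on }U .$$
The next statement also covers $q>1$, where it will be needed in Section 5.

**Proposition 2.** *Let $0\le q<q_*$. Then $S_i^{-1}U\subset U$, and $\tilde\mu(S_i^{-1}B)=\tilde\mu(B)$ for every Borel set $B\subset U$.*

*Proof.* Where $Q\le0$, the step is principal by (2-6) and does not increase $|v_i|$. Hence it does not increase $Q$. This gives the inclusion.

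Fix the other coordinates. By (2-5), $d\varphi_i/Q=dv/(w+v^2)$. The Frobenius–Perron equation to be proved is therefore
$$\sum_{f_w(v)=y}\frac{1}{f_w'(v)(w+v^2)}=\frac1{w+y^2}. \tag{3-1}$$
By (2-4), for real $y\neq0$ the equation $f_w(v)=y$ has $N$ solutions, all real, and $f_w'>0$ at each of them.

Let $w\ne0$ and $r^2=-w$. Then $f_w(\pm r)=\pm r$. Consider
$$\frac{1}{(f_w(v)-y)(w+v^2)},\qquad y\ne0,\ \pm r .$$
This function is $O(v^{-2})$ at infinity, because $f_w(\infty)\in\{0,\infty\}$, so its residues sum to zero. The residues at the solutions of $f_w(v)=y$ give the left side of (3-1). Those at $\pm r$ add up to
$$\frac1{2r}\left(\frac1{r-y}+\frac1{r+y}\right)=-\frac1{w+y^2}.$$
This proves (3-1), and the case $w=0$ follows by continuity. Fubini's theorem completes the proof. ∎

For $q<1$ we have $U=\mathbb T^d$. Expanding $1/Q$ in a geometric series and using $\int x^n\,d\nu=4^{-n}\binom{2n}n$ gives $\tilde\mu(\mathbb T^d)=Z_d(q)$. This proves Theorem (a).

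For $d=\eta=1$, (1-1) is the measure of [1] with $\beta=1/(1-q)$. In general,
$$Z_d(q)={}_dF_{d-1}(\tfrac12,\dots,\tfrac12;1,\dots,1;q).$$

We now use a standard theorem [13,14]. A $C^2$ expanding map of a compact connected manifold has exactly one absolutely continuous invariant probability $\mu$. This measure is exact, has exponential decay of correlations for Hölder functions, and has entropy $\int\log|\det DF|\,d\mu$.

By Proposition 1, the theorem applies on the torus under (H). The ergodic properties pass to the cube, which is a factor. Uniqueness passes as well, since an invariant measure on the cube has a reflection-symmetric invariant lift. The entropy is unchanged because the factor map is finite-to-one.

## 4. KOLMOGOROV–SINAI ENTROPY

Assume (H) and $q<1$. We show that the entropy of $\mu_q$ is
$$h(q)=\frac{d\,W_d(q)}{Z_d(q)},\qquad W_d(q)=\int\frac{H_N(\sqrt{\eta w})}{\sqrt w}\,d\nu^{d-1},\qquad w=1-qx_1\cdots x_{d-1}, \tag{4-1}$$
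where, with $\rho=(1-\sigma)/(1+\sigma)$ and $\theta_j=j\pi/2N$,
$$H_N(\sigma)=\log\frac{N(1-\rho^2)}{1-\rho^{2N}}=\sum_{j=1}^{N-1}\log\frac{(1+\sigma)^2}{1+\sigma^2\cot^2\theta_j}. \tag{4-2}$$
The two forms of $H_N$ agree because $[(1+\sigma)^{2N}-(1-\sigma)^{2N}]/(4N\sigma)$ is a polynomial with constant term $1$ and roots $\pm i\tan\theta_j$.

Every step preserves $\mu_q$, and $\det DS_i=J$. By symmetry, $h=d\int\log J\,d\mu_q$.

Fix the other coordinates. The measure $d\varphi_i/(\pi Q)$ has mass $w^{-1/2}$. After normalization, it is the Cauchy law of scale $\sigma=\sqrt{\eta w}$ in the variable $V=\sqrt\eta\,v_i$. As this law is invariant, the mean of $\log J$ may be computed in any smooth coordinate on the circle.

Take $\omega=\arctan V$ and $z=e^{2i\omega}$. By (2-2), the step is
$$\tan\omega'=a\tan N\omega,\qquad a=\frac{g(\sigma^2)}N=\sigma\,\frac{1+\rho^N}{1-\rho^N},$$
and its derivative is
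$$\frac{d\omega'}{d\omega}=Na\,\Big|\frac{1+a}2+\frac{1-a}2z^N\Big|^{-2}.$$
The polynomial inside the modulus has no zeros in the closed unit disc, and the Cauchy law is harmonic measure at $z=\rho$. The mean of the logarithm is therefore
$$\log Na-2\log\Big(\frac{1+a}2+\frac{1-a}2\rho^N\Big)=\log Na-2\log\frac{(1+\sigma)(1+\rho^N)}2=H_N(\sigma).$$
Integrating over the other coordinates proves (4-1).

For $d=1$ we recover the entropy $H_N(\sigma)$ of [1]. In any dimension, if $H_N(\sqrt{\eta(1-p)})/\sqrt{1-p}=\sum b_np^n$, then
$$W_d(q)=\sum_{n\ge0}b_n\left[4^{-n}\binom{2n}n\right]^{d-1}q^n .$$

**The plane.** Let $d=2$, $\eta=1$ and $0<q<1$. Use Jacobi's elliptic functions of modulus $\sqrt q$, with complete integrals $K$ and $K'$, and the theta function
$$\Theta(u)=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi n^2K'/K}\cos(n\pi u/K).$$
Define $a_j\in(0,K)$ by $\operatorname{sn}a_j=\cos\theta_j$. Then
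$$h(q)=2\log N+(N-1)\Big(\frac{\pi K'}K-\log\frac{16}q\Big)+4\sum_{j=1}^{N-1}\log\frac{\Theta(a_j)}{\Theta(0)}. \tag{4-3}$$

To prove this, substitute $x_1=\operatorname{sn}^2u$ in (4-1). This gives $Z_2=2K/\pi$ and $h=2\langle H_N(\operatorname{dn}u)\rangle$, where $\langle\cdot\rangle$ is the mean over $[0,K]$. We use two classical identities [15]:
$$\langle\log\operatorname{sn}u\rangle=-\frac{\log q}4-\frac{\pi K'}{4K},\qquad 1-q\operatorname{sn}^2a\operatorname{sn}^2u=\frac{\Theta(0)^2\,\Theta(u+a)\,\Theta(u-a)}{\Theta(u)^2\,\Theta(a)^2}.$$

For the numerators in the sum in (4-2), write
$$\log(1+\operatorname{dn}u)=\log(\sqrt q\operatorname{sn}u)+\operatorname{artanh}(\operatorname{dn}u),$$
and note that
$$\int_0^K\operatorname{artanh}(\operatorname{dn}u)\,du=\int_0^1\!\!\int_0^{\pi/2}\frac{d\phi\,dt}{1-t^2(1-q\sin^2\phi)}=\frac\pi2K'.$$
Thus $\langle\log(1+\operatorname{dn}u)\rangle=\frac14(\log q+\pi K'/K)$.

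For the denominators, write
$$1+\operatorname{dn}^2u\,\cot^2\theta_j=\frac{1-q\operatorname{sn}^2a_j\operatorname{sn}^2u}{\sin^2\theta_j}.$$
Since $\Theta$ is even, positive and $2K$-periodic, the mean of the logarithm of this expression is
$$-2\log\sin\theta_j-2\log\big(\Theta(a_j)/\Theta(0)\big).$$
Together with $\prod_j\sin\theta_j=2^{1-N}\sqrt N$, these two means give (4-3).

**Behaviour at the threshold.** The function $H_N(\sigma)/\sigma$ is positive and continuous on $[0,1]$, with value $2(N-1)$ at $0$. So $W_d(q)$ tends to a finite positive limit $W_d(1)$ as $q\uparrow1$. The coefficients of $Z_d$ are asymptotic to $(\pi n)^{-d/2}$. Hence
$$h(q)\sim\begin{cases}2(N-1)\sqrt{\eta(1-q)},&d=1,\\[2pt] 2\pi W_2(1)\big/\log\dfrac1{1-q},&d=2,\\[6pt] d\,W_d(1)/Z_d(1)>0,&d\ge3.\end{cases} \tag{4-4}$$
The square-root law of [1] is thus special to the first member of the hierarchy. A logarithmic law was predicted heuristically by Pomeau and Manneville for type 2 intermittency [16]. It is also known that a neutral fixed point in higher dimension can coexist with a finite invariant measure [17].

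## 5. LYAPUNOV EXPONENTS AND THE BIFURCATION

**The chaotic side.** Assume (H) and $q<1$, and let $\Lambda_1\ge\dots\ge\Lambda_d$ be the Lyapunov exponents on the torus. They sum to $h(q)$. Since $1/Q\ge1$, Proposition 1 gives
$$\Lambda_d\ge-\int\log\|DF^{-1}\|\,d\mu_q\ge-\frac1{Z_d(q)}\int\log\|DF^{-1}\|\,dm\ge\frac{c}{Z_d(q)}.$$
Here $c>0$ does not depend on $q$, because the last integral is continuous and negative on $0\le q\le1$. All $d$ exponents are therefore positive and comparable to $h(q)$.

The exponents are the same on the cube, since $\log|\sin2\varphi_j|$ is integrable. This completes the proof of Theorem (b).

**The stable side.** We prove Theorem (c), for which (H) is not needed. Let $1<q<q_*$.

*Step 1: reduction.* In $\{Q<0\}$ every step is principal and no $|v_j|$ increases. Along an orbit that has entered this set, the ratios $f_w(v)/v$ stay below a constant less than $1$, by compactness. Such an orbit converges exponentially to $0$.

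The set $\{Q=0\}$ and its preimages are null. It remains to show that
$$\Sigma=\bigcap_{n\ge0}F^{-n}U$$
is null. By Proposition 2, $F^{-1}\Sigma=\Sigma$.

*Step 2: principal inverse branches lose only a bounded proportion of mass.* Let $X$ be the set of points of $U$ at which all $v_j$ are finite. Let $G_i:X\to X$ be the principal inverse of $S_i$, and put $G=G_1\circ\cdots\circ G_d$. Then $G$ is injective, $F\circ G$ is the identity, and $Q\circ G<Q$.

Starting from $y\in X$, apply $G_d,G_{d-1},\dots,G_1,G_d,\dots$ in turn. Let $Q_0\ge Q_1\ge\cdots$ be the successive values of $Q$. We claim that
$$\sum_lQ_l<\infty. \tag{5-1}$$
The moduli $|v_j|$ are nonincreasing along this sequence. At least one of them has a positive limit, because $Q(0)<0$. By concavity of $g$ and (2-5), a principal step in $U$ satisfies
$$\frac{f_w(v)}v\ge1+\eta g'(1)\,Q .$$
Applied to that coordinate, this shows that the $Q_l$ are summable along an arithmetic progression. Monotonicity then gives (5-1).

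The Jacobian of $G_i$ with respect to $\tilde\mu$ is
$$\kappa_i(y)=\frac{Q(y)}{J(G_iy)\,Q(G_iy)}.$$
By (3-1), the corresponding quantities for the $N$ inverse branches sum to $1$. By (2-6), each non-principal branch contributes at most $Q(y)/(c_0\min J)$. Hence
$$0<\kappa_i\le1,\qquad 1-\kappa_i\le CQ .$$
By (5-1), the infinite product $\kappa(y)$ of these Jacobians along the backward sequence is positive. For every Borel set $A\subset X$ and every $n$,
$$\tilde\mu(G^nA)\ge\int_A\kappa\,d\tilde\mu. \tag{5-2}$$

*Step 3: balance of mass.* Suppose that $m(\Sigma)>0$. For some rational $\delta_0>0$, the set
$$A=\{y\in\Sigma\cap X:\ Q(Gy)<\delta_0\le Q(y)\}$$
has positive measure. The sets $G^nA$, $n\ge0$, are pairwise disjoint subsets of $\Sigma$.

For $0<\delta<\delta_0$, put $B=\Sigma\cap\{Q\ge\delta\}$. Then $\tilde\mu(F^{-1}B)=\tilde\mu(B)<\infty$, so
$$\tilde\mu(F^{-1}B\setminus B)=\tilde\mu(B\setminus F^{-1}B). \tag{5-3}$$

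For $y\in A$, let $n(y)\geq 1$ be the least $n$ with $Q(G^ny)<\delta$; it exists by (5-1). Then $G^{n(y)}y\in F^{-1}B\setminus B$. Split $A$ according to the value of $n(y)$ and apply (5-2). By disjointness, the left side of (5-3) is at least $\int_A\kappa\,d\tilde\mu$, a positive number independent of $\delta$.

A point $\varphi\in B\setminus F^{-1}B$ satisfies $0<Q(F\varphi)<\delta\le Q(\varphi)$. Principal steps in $U$ do not decrease $Q$. So some step $i$ is not principal, and $Q\ge c_0$ just before it. By Proposition 2, the right side of (5-3) is at most
$$\frac1{c_0}\sum_{i=1}^dm\Big((S_d\circ\cdots\circ S_i)^{-1}\{0<Q<\delta\}\Big).$$
As $\delta\downarrow0$ these sets decrease to the empty set, so the bound tends to $0$. This contradicts (5-3). Hence $m(\Sigma)=0$, and Theorem (c) is proved. ∎

## 6. Conclusion

We have constructed, in every degree and dimension, fully coupled rational maps with an explicit invariant measure and an exact entropy. They pass from one almost globally attracting fixed point to chaos with $d$ positive exponents at the single value $q=1$.

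In these families, the link suggested in [1] is borne out by the proof. The density $1/Q$ continues to satisfy the Frobenius–Perron equation after $Q$ changes sign, and this identity forces almost every orbit into the basin of the fixed point.

Two questions remain open. For $d\ge5$, we have proved ergodicity and the entropy formula only for small $\eta$, although invariance and global attraction hold for every $\eta\le1$. Also, we have a closed formula for the sum of the Lyapunov exponents, but not for the individual exponents.
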